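\documentclass[onecolumn,nofootinbib,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Chimera States of Prescribed Shape Generated from Rest in SQUID Metasurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a dc flux gradient makes an ac-driven SQUID
(Superconducting QUantum Interference Device) metasurface develop a chimera state
from zero initial conditions, with partial control over its desynchronized
clusters (``heads''). Here it is proved that the control can be made complete.
The results hold for every lattice size and SQUID parameter, for sufficiently
weak fluxes, losses and coupling, and for driving near twice the SQUID
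eigenfrequency. For a linear gradient, closed formulas give the ac amplitude and
frequency that put the two edges of a head at prescribed positions. With a
general dc profile, any set of sites can be made the desynchronized set. The
state reached from rest is exponentially stable, and the phases in its heads are
computed and shown to be asymptotically independent. A second construction, in
which the coupling exceeds the losses, gives heads where every SQUID drifts at
its own frequency for all time, while all other SQUIDs stay locked to the drive.
\end{abstract}
\maketitle

\section{Introduction.}
Arrays of magnetically coupled SQUIDs are tunable metamaterials \cite{Review},
and also large networks of driven nonlinear oscillators. Their collective states
include {\em chimeras} \cite{KB}, in which synchronized and desynchronized groups
coexist. These have been found in simulations started from specially prepared
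initial conditions \cite{LNT,HLT16,HLT20}. Lazarides, Hizanidis and Tsironis
\cite{LHT,HLT19} showed numerically that no preparation is needed if the dc flux
varies linearly across the array. The heads then move and multiply as the
gradient and the ac amplitude change. That control is partial, and it is read off
from parameter scans over finite times.

In other systems, chimeras have been steered by feedback \cite{Sieber,BM},
pinning \cite{GF}, heterogeneous delays \cite{GJ} and heterogeneous frequencies
\cite{MN25}. A recent reduction predicts how an existing chimera moves in a weak
applied field \cite{MN26}, and existence proofs are available for weak chimeras
in modular networks of phase oscillators \cite{AB,BA}. To our knowledge, it has
not been proved for a physical lattice model that a fixed initial state evolves
into a chimera of prescribed shape. Here this is done for the equations and the
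zero initial conditions of Ref.~\cite{LHT}, in an asymptotic parameter regime.
Theorem~\ref{t1} fixes the number, location, size and shape of the heads, and
Theorem~\ref{t2} shows that they are incoherent. Their disorder is spatial and
their motion is periodic, as in the chimeras of coupled maps \cite{OMHS}.
Theorem~\ref{t3} gives heads that are desynchronized in frequency as well.

\section{Flux dynamics and amplitude equations.}
Let $j=(n,m)$, $1\le n,m\le N$, label the SQUIDs, and let $k\sim j$ denote
nearest neighbors, with free ends. The normalized fluxes obey \cite{LHT}
\begin{equation}
\label{model}
 \ddot\phi_j+\gamma\dot\phi_j+\phi_j+\frac{\beta_L}{2\pi}\sin(2\pi\phi_j)
 =\phi_j^{ext}+\lambda\sum_{k\sim j}(\phi_k-\phi_k^{ext}),\qquad
 \phi_j^{ext}=\phi_j^{dc}+\phi_{ac}\cos\Omega\tau ,
\end{equation}
where $\gamma$ is the loss coefficient, $\lambda$ the coupling strength and
$\beta_L>0$ the SQUID parameter. The metasurface starts {\em from rest},
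$\phi_j(0)=\dot\phi_j(0)=0$. The values of $N$ and $\beta_L$ are arbitrary but
fixed, and all constants may depend on them.

Let $\Omega_0=\sqrt{1+\beta_L}$ and $T=2\pi/\Omega$. For a small flux scale
$\varepsilon>0$, put $\mu=\beta_L\varepsilon^2/(16\Omega_0)$ and write the
parameters as
\begin{equation}
\label{scale}
 2\pi\phi_j^{dc}=\varepsilon\Omega_0^2D_j,\quad
 2\pi\phi_{ac}=-3\varepsilon\Omega_0^2Z,\quad
 \gamma=2\mu g,\quad \lambda=2\Omega_0\mu\kappa,\quad
 \Omega=2\omega=2(\Omega_0-\mu\Delta).
\end{equation}
A negative $\phi_{ac}$ is a drive shifted by half a period. Write
$X_j=2\pi\phi_j/\varepsilon$, and define $Y_j$ and the complex amplitude $z_j$
exactly by
\begin{equation}
\label{zdef}
 X_j=D_j+Z\cos\Omega\tau+Y_j,\qquad z_je^{i\omega\tau}=Y_j-i\dot Y_j/\omega .
\end{equation}
The state of rest is $z_j(0)=-(D_j+Z)$. All SQUIDs with $z_j\simeq0$ perform the
same oscillation $Z\cos\Omega\tau$, so they are synchronized.

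Since $\dot z_j=-(i/\omega)e^{-i\omega\tau}(\ddot Y_j+\omega^2Y_j)$, expansion of
the sine gives, in the slow time $t=\mu\tau$,
\[
 \frac{dz_j}{dt}=-ie^{-i\omega\tau}\Big[\tfrac83X_j^3-2\Delta Y_j
 -\frac{2g}{\omega}\dot Y_j+2\kappa\sum_{k\sim j}Y_k+\dots\Big]+O(\mu).
\]
The dots stand for $z$-independent terms of frequency $0$ or $\Omega$, which do
not contribute to the average over $\tau$. The average of
$\frac83X_j^3e^{-i\omega\tau}$ is $(|z_j|^2+4D_j^2+2Z^2)z_j+4D_jZ\bar z_j$.
The averaged equations are therefore
\begin{equation}
\label{avg}
 \frac{dz_j}{dt}=-gz_j-i\Big[(\delta_j+|z_j|^2)z_j+h_j\bar z_j
 +\kappa\sum_{k\sim j}z_k\Big],\qquad
 \delta_j=4D_j^2+2Z^2-\Delta,\quad h_j=4D_jZ .
\end{equation}
Each SQUID is a Kerr parametric oscillator \cite{WS}, whose detuning and gain are
both set by the local dc flux. The quantity used in Ref.~\cite{LHT} to display
the heads is
\begin{equation}
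\label{measure}
 \langle\dot\phi_j\rangle_T=\frac{\phi_j(\tau+T)-\phi_j(\tau)}{T}
 =-\frac{\varepsilon}{\pi T}\left[\re(z_je^{i\omega\tau})+O(\mu)\right].
\end{equation}

Two standard facts \cite{SVM} connect Eq.~(\ref{avg}) with Eq.~(\ref{model}).
A {\em sink} is an equilibrium whose eigenvalues all have negative real part.
\begin{itemize}
\item[(F1)] On any bounded set, a $2T$-periodic change of variables
$z\to z+O(\mu)$ turns the exact equations into Eq.~(\ref{avg}) plus a periodic
remainder. The remainder and its $z$-derivatives are $O(\mu)$.
\item[(F2)] Under a time-periodic perturbation of small $C^1$ size $\varrho$, a
sink becomes an exponentially stable periodic solution at distance $O(\varrho)$.
For small enough $\varrho$, this solution attracts any given compact subset of
the original basin.
\end{itemize}
The phase portrait of one oscillator is well known. It is needed in the following
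form.

\begin{lemma}
\label{l1}
Let $dz/dt=-gz-i[(\delta+|z|^2)z+h\bar z]$ with $g>0$ and $\delta,h\ge0$, and let
$E=\frac14|z|^4+\frac12(\delta|z|^2+h\,\re z^2)$.

(a) If $h\le\delta$, the origin is a sink that attracts every orbit.

(b) If $h^2>\delta^2+g^2$, every orbit tends to the origin or to one of two sinks
$\pm z_*$, with $|z_*|^2=\sqrt{h^2-g^2}-\delta$ and $\im z_*>0$. On a nonzero
orbit that tends to the origin, $E>0$. Each of the two lobes of $\{E<0\}$ is
attracted to the sink it contains.
\end{lemma}

\pf Differentiation gives
\begin{equation}
\label{dE}
 dE/dt=-2gE-\tfrac12g|z|^4 ,
\end{equation}
so orbits are bounded. The eigenvalues at the origin are
$-g\pm\sqrt{h^2-\delta^2}$. In case (a), $E\ge|z|^4/4$, and the claim follows.

In case (b) the origin is a saddle. A nonzero equilibrium with $\rho=|z|^2$
requires $(\delta+\rho)^2+g^2=h^2$, which gives $\pm z_*$. The Jacobian there has
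trace $-2g$ and determinant $4\rho(\delta+\rho)>0$, and $E(\pm z_*)<0$ by
Eq.~(\ref{dE}). The divergence is $-2g$ everywhere, which excludes cycles and
homoclinic loops. By the Poincar\'e--Bendixson theorem, every orbit tends to an
equilibrium. An orbit tending to the origin decays faster than $e^{-gt}$, so
$e^{2gt}E\to0$. By Eq.~(\ref{dE}) this quantity strictly decreases, so it is
positive. The lobes are forward invariant, again by Eq.~(\ref{dE}). \epf

\section{Generation of Heads with Prescribed Edges.}
Choose two flux levels $0<\phi_-<\phi_+$, and drive the metasurface with
\begin{equation}
\label{law}
 \phi_{ac}=-3(\phi_-+\phi_+),\qquad
 \Omega=2\Omega_0-\frac{\pi^2\beta_L}{\Omega_0^5}\,(\phi_-^2+\phi_+^2).
\end{equation}
The heads will consist of exactly those SQUIDs whose dc flux lies between the two
levels. With $2\pi\phi_\pm=\varepsilon\Omega_0^2D_\pm$ and $D_\pm$ fixed,
Eq.~(\ref{law}) reads $Z=D_-+D_+$ and $\Delta=2(D_-^2+D_+^2)$. A site with bias
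$D\ge0$ then has $\delta=4(D^2+D_-D_+)>0$, and
\begin{equation}
\label{ac}
 a\equiv h+\delta=4(D+D_-)(D+D_+),\qquad c\equiv h-\delta=4(D-D_-)(D_+-D).
\end{equation}
For $D_-<D<D_+$, define
\begin{gather}
 b(\psi)=\delta+h\cos2\psi=a\cos^2\psi-c\sin^2\psi,\qquad
 R(\psi,E)=\sqrt{b^2+4E}-b,\qquad F(E)=\int_0^\pi R\,d\psi, \nonumber\\
 E_0=\tfrac14(D+Z)^4+\tfrac12a(D+Z)^2,\qquad
 W(D)=\int_0^{E_0}\frac{dE}{F(E)} .
\label{W}
\end{gather}
Here $F(0)>0$ because $c>0$. Let the dc profile be $D_j=sf_j$, with an arbitrary
shape $f_j\ge0$. The strength $s$ ranges over a compact interval
$J\subset(0,\infty)$ on which no $sf_j$ equals $D_\pm$. The set
$\C=\{j:\phi_-<\phi_j^{dc}<\phi_+\}$ is then the same for all $s\in J$.

\begin{theorem}
\label{t1}
For each $\alpha>0$ there is a $g_0>0$ with the following property. Let
$0<g<g_0$, and let $|\kappa|$ and $\varepsilon$ be small enough, depending on
$g$. Let $s\in J$ be such that every $W(D_j)/g$, $j\in\C$, is at distance at
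least $\alpha$ from the integers. Then the solution of Eq.~(\ref{model}) that
starts from rest converges to an exponentially stable $2T$-periodic solution, on
which
\begin{equation}
\label{state}
 z_j=O(|\kappa|+\varepsilon^2)\quad(j\notin\C),\qquad
 z_j=\sigma_jz_*(D_j)+O(|\kappa|+\varepsilon^2)\quad(j\in\C),\qquad
 \sigma_j=(-1)^{\lfloor W(D_j)/g\rfloor}.
\end{equation}
\end{theorem}

Theorem~\ref{t2} will show that the condition on $s$ excludes only a fraction
$O(\alpha)$ of $J$. The fractional part of $W/g$ is the pseudo-phase of
separatrix-crossing theory \cite{Nei,NO}, which in this problem can be obtained
directly. Continuation from uncoupled units follows Ref.~\cite{MS}.

\medskip
\pf It suffices to show that for $\kappa=0$ the solution of Eq.~(\ref{avg}) tends
to $0$ outside $\C$ and to $\sigma_jz_*$ in $\C$. That point is a sink, and the
admissible $s$ form a compact set, so (F1) and (F2) give the theorem. Outside
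$\C$ one has $c<0$, and Lemma~\ref{l1}(a) applies. In $\C$,
Lemma~\ref{l1}(b) applies once $g^2<ac$. It remains to find which lobe is
entered.

{\em Reduction to a scalar equation.} Put $z=-re^{-i\psi}$, so that initially
$\psi=0$ and $E=E_0$. Then
\[
 E=\tfrac14r^4+\tfrac12br^2,\qquad d\psi/dt=r^2+b,\qquad dE/dt=-gr^2(r^2+b).
\]
While $E>0$, one has $r^2=R$ and $d\psi/dt=\sqrt{b^2+4E}>0$. Hence
\begin{equation}
\label{scalar}
 dE/d\psi=-gR(\psi,E).
\end{equation}
Extend $R$ and $F$ to $E<0$ by their values at $E=0$. Both are nondecreasing in
$E$, so Eq.~(\ref{scalar}) has a unique forward solution.

{\em Counting half-turns.} Let $E_k=E(k\pi)$, $V(E)=\int_0^EdE'/F(E')$ and
$d_k=V(E_k)-V(E_{k+1})-g$. Monotonicity gives
$gF(E_{k+1})\le E_k-E_{k+1}\le gF(E_k)$, and therefore
\[
 |d_k|\le g\,[F(E_k)-F(E_{k+1})]/F(0).
\]
Fix $\bar E>0$. This bound telescopes, so the steps with $E_k\le\bar E$
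contribute at most $g[F(\bar E)-F(0)]/F(0)$ to $\sum|d_k|$.

There are $O(1/g)$ other steps. For these, the map $P_g:V(E_k)\mapsto V(E_{k+1})$
is smooth in $V$ and $g$, with $P_g(V)=V-g+g^2p(V)+O(g^3)$. The symmetry
$R(\pi-\psi,E)=R(\psi,E)$ implies $P_{-g}=P_g^{-1}$, which forces $p=0$. These
steps thus contribute $O(g^2)$. Since $\bar E$ is arbitrary and $F$ is
continuous,
\begin{equation}
\label{count}
 V(E_k)=W-kg+o(g),
\end{equation}
uniformly in $k$ and in $D$ on compact subsets of $(D_-,D_+)$.

{\em Capture.} Take $k=\lfloor W/g\rfloor$. For small $g$, Eq.~(\ref{count})
gives $\alpha/2\le E_k/[gF(0)]\le1-\alpha/2$. During the next half-turn, $b<0$ on
a single interval centered at $(k+\frac12)\pi$. Before that interval
$R\le2\sqrt{E}=o(1)$, so $E$ loses only $o(g)$ and stays positive. Across it, $E$
would lose at least $gF(0)$. Thus $E$ reaches zero at an interior point, where
$r^2=-2b>0$ and $dE/dt<0$. The orbit enters the lobe around the direction
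$(-1)^ki$, and tends to $(-1)^kz_*$. \epf

For the linear gradient $\phi^{dc}_{n,m}=\phi_{dc}^{max}(n-1)/(N-1)$ of
Ref.~\cite{LHT}, choose any non-integer edges $1<n_-<n_+$, and insert
\begin{equation}
 \phi_\pm=\phi_{dc}^{max}\,\frac{n_\pm-1}{N-1}
\end{equation}
into Eq.~(\ref{law}). The head then consists of the columns $n_-<n<n_+$. Its
center is set by $\phi_{ac}$, and its width is then set by $\Omega$. A zigzag
profile gives one head each time it crosses the band $(\phi_-,\phi_+)$, and a
radial profile gives a disk or a ring. An arbitrary set of sites is obtained by
biasing those sites inside the band and the others outside it. By
Eqs.~(\ref{measure}) and (\ref{state}), $\langle\dot\phi_j\rangle_T$ oscillates
with amplitude close to $\varepsilon|z_*|/(\pi T)$ in the heads, and is smaller
by a factor $O(|\kappa|+\varepsilon^2)$ elsewhere.

\section{Characterization of the Incoherence in the Heads.}
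A head in which all the $\sigma_j$ agreed would be merely a second synchronized
cluster. For a single symmetric oscillator, the two outcomes of a separatrix
crossing are known to be equally likely \cite{Nei,NO}. Incoherence requires more,
namely that the outcomes at different sites be independent. This holds although
the initial state is fixed, the profile may be perfectly smooth, and only the one
number $s$ is uncertain.

\begin{theorem}
\label{t2}
Let $s$ be uniformly distributed on $J$, which may have any positive length. Let
$f^{(1)}<\dots<f^{(K)}$ be the distinct values of $f_j$ on $\C$. As $g\to0$, the
vector with components $W(sf^{(i)})/g$ modulo $2$ becomes uniformly distributed
on $[0,2)^K$. Hence each of the $2^K$ sign patterns has limiting probability
$2^{-K}$, and the values of $s$ excluded in Theorem~\ref{t1} have limiting
probability at most $2K\alpha$.
\end{theorem}

\pf {\em $W$ is analytic on $(D_-,D_+)$.} The substitution
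$\tan\psi=\sqrt{a/c}\,\tan u$ gives
\[
 b=\frac{ac\cos2u}{q},\qquad d\psi=\frac{\sqrt{ac}}{q}\,du,\qquad
 q=c\cos^2u+a\sin^2u .
\]
Let $D$ be complex and close to a point of $(D_-,D_+)$, and let $0<p\le1$. Then
$b^2+4pE_0$ lies in the right half-plane for all $u$. So $F(pE_0)$ is analytic in
$D$ and bounded away from zero, uniformly in $p$. Hence
$W=E_0\int_0^1dp/F(pE_0)$ is analytic.

{\em $W'\to+\infty$ as $D\to D_+$.} Differentiation gives
\[
 W'=\frac{E_0'}{F(E_0)}+\int_0^{E_0}\frac{-\partial_DF}{F^2}\,dE,\qquad
 -\partial_DF=\int_0^\pi\Big(1-\frac{b}{\sqrt{b^2+4E}}\Big)\partial_Db\;d\psi .
\]
Here $E_0'>0$, and $\partial_Db\ge8D-4Z$, which is positive near $D_+$. At
$D=D_+$ one has $b=a\cos^2\psi$. Then $R\le\min(2\sqrt E,2E/b)$ gives
$F=O(E^{3/4})$, while the angles with $b\le\sqrt E$ give
$-\partial_DF\ge\mathrm{const}\cdot E^{1/4}$ for small $E$. The limiting
integrand is at least $\mathrm{const}\cdot E^{-5/4}$, and Fatou's lemma proves
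the claim.

{\em Equidistribution.} Let $\Phi(s)=\sum_il_iW(sf^{(i)})$, with integers $l_i$
that are not all zero, and let $i_*$ be the largest index with $l_i\ne0$. Then
$\Phi$ is analytic from $J$ up to $s=D_+/f^{(i_*)}$. At that endpoint the
derivative of the term $i_*$ diverges, while those of the other terms stay
bounded. So $\Phi$ is not constant, and $\Phi'$ has finitely many zeros in $J$.
Integration by parts away from these zeros shows that
$\int_Je^{i\pi\Phi(s)/g}ds\to0$. Weyl's criterion completes the proof. \epf

For a gradient along $n$, the columns of the head thus have asymptotically
independent subharmonic phases, equal to $0$ or $\pi$. If the gradient is tilted
to an irrational slope, all $f_j$ differ and the same is true of the individual
SQUIDs. The mean of $\sigma_j$ over any $K$ of them then has limiting
root-mean-square value $K^{-1/2}$.

\section{Generation of Heads with Drifting Phases.}
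In Theorem~\ref{t1} the coupling is much weaker than the losses, and the phases
do not drift. Both features are reversed in the next construction. It uses
nondegenerate parametric oscillation \cite{WS}, in which the drive sustains two
modes whose frequencies add up to $\Omega$. Related self-oscillations are known
in isolated pairs of Kerr cavities \cite{CZ} and of SQUIDs \cite{SLH}. The task
here is to pack many pairs side by side without mutual locking, and to start all
of them from rest.

Let $\C$ be any disjoint union of {\em pairs} of sites $A=(n,m)$, $B=(n+1,m)$.
In other words, $\C$ is any set whose runs along $n$ have even length. Put
$y_j=0$ outside $\C$, and on each pair put
\begin{equation}
\label{y}
 y_A=0.74+\frac{N^2n+m^2}{100N^3}\in(0.74,0.75],\qquad y_B=2-y_A\in[1.25,1.26).
\end{equation}
The $y_j$ in $\C$ are distinct. The value $y_A$ is larger for any pair with
larger $n$, and it is strictly convex in $m$. For a small $\nu>0$, take $D_j=0$
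outside $\C$ and
\begin{gather}
 D_A=\tfrac12\sqrt{y_A},\qquad D_B=\tfrac12\sqrt{y_B+\nu^2\xi_B},\qquad
 \xi_B=4-64\sum_{j\in\{A,B\}}\sum_{k\sim j}\frac1{y_j-y_k},\nonumber\\
 Z=\nu,\qquad \Delta=1+2\nu^2,\qquad \kappa=-8\nu,\qquad g=\nu^2 .
\label{par}
\end{gather}
The bias in a head consists of two interleaved gradients, and
$|\lambda|/\gamma=8\Omega_0/\nu$ is large. The phase $\Theta_j$ of a SQUID is
defined as its continuous polar angle in the flux--voltage plane,
\begin{equation}
\label{phase}
 \Theta_j=\arg\big[X_j-D_j-i\dot X_j/\omega\big]
 =\arg\big[z_je^{i\omega\tau}+\nu(\cos\Omega\tau+2i\sin\Omega\tau)\big].
\end{equation}

\begin{theorem}
\label{t3}
Let $\nu$ be small enough, and let $\varepsilon$ be small enough depending on
$\nu$. Then the solution of Eq.~(\ref{model}) that starts from rest satisfies,
for all sufficiently large $\tau$,
\begin{equation}
\label{amp}
 z_j=O(\nu^2)\quad(j\notin\C),\qquad
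 |z_j|=\nu(G^2-1)^{1/4}+O(\nu^2)\quad(j\in\C),
\end{equation}
where $G=16/(\sqrt{y_A}+\sqrt{y_B})\ge8$ for the pair containing $j$. Outside
$\C$, the phases agree modulo $2\pi$ to within $O(\nu)$, and
$\Theta_j/\tau\to\Omega$. For $j\in\C$, every limit point of $\Theta_j/\tau$
equals
\begin{equation}
\label{freq}
 \Omega/2+\mu\,[\,1-y_j+O(\nu^2)\,].
\end{equation}
In particular, each SQUID in $\C$ drifts at a nonzero mean rate relative to every
other SQUID of the metasurface.
\end{theorem}

This coexistence of equal and unequal mean frequencies is the criterion that
Ashwin and Burylko \cite{AB} use for chimeras of identical oscillators.

\medskip
\pf {\em Step 1: resonances.} With $I_j=|z_j|^2$, Eq.~(\ref{avg}) reads
$dz/dt=-gz-i\,\partial H/\partial\bar z$, where
$H=H_0+\nu H_1+\nu^2\sum\xi_BI_B+O(\nu^3|z|^2)$ and
\[
 H_0=\sum_j\big[(y_j-1)I_j+\tfrac12I_j^2\big],\qquad
 H_1=\sum_j\sqrt{y_j}\,(z_j^2+\bar z_j^2)
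 -8\sum_{\rm bonds}(z_j\bar z_k+\bar z_jz_k).
\]
Initially $I_j=y_j/4+O(\nu)$. The orbit will be shown to stay near the segment
$I_j=(\varsigma-1)y_j$, $1\le\varsigma\le5/4$. On it, the frequencies
$\varpi_j=\partial H_0/\partial I_j$ equal $\varsigma y_j-1$.

Consider a term that is a smooth function of $I$ times a monomial in $z,\bar z$,
with angular dependence $\exp(i\sum\ell_j\arg z_j)$. Where $\ell\cdot\varpi\ne0$,
it is removed by the usual canonical Lie transformation \cite{AKN}, whose
generator is that term divided by $\pm i\,\ell\cdot\varpi$. Let $e_j$ be the unit
vectors. Up to sign, the harmonics $\ell$ of $H_1$ are $2e_j$ with $j\in\C$, and
$e_j-e_k$ with $k\sim j$. New terms of order $\nu^2$ are Poisson brackets of two
such terms that share a site. Up to sign, the nonzero harmonics through order
$\nu^2$ are therefore of two kinds.

(i) $\ell=e_j-e_k$ with $j\ne k$, or $\ell=2e_j-e_k-e_l$ with $k,l\sim j$. Here
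$\ell\cdot\varpi=\varsigma\,\ell\cdot y$, which vanishes only if all the sites
involved are outside $\C$. For $e_j-e_k$, and for $k=l$, this holds because the
$y_j$ in $\C$ are distinct. Otherwise, by the ranges in Eq.~(\ref{y}),
$2y_j=y_k+y_l$ would require three sites of type $A$ or three of type $B$. These
lie in one column, where strict convexity in $m$ excludes the equality.

(ii) $\ell=2e_j$, $4e_j$, $3e_j-e_k$ or $e_j+e_k$, with $j\in\C$ and $k\sim j$.
The harmonic $4e_j$ is resonant only when $2e_j$ is. For the others,
$\ell\cdot\varpi=\varsigma\,\ell\cdot y-2$, so resonance requires
$1.6\le\ell\cdot y\le2$. By Eq.~(\ref{y}), $\ell\cdot y\le1.51$ or
$\ell\cdot y\ge2.22$, except when $\ell=e_A+e_{B'}$ for neighbors of opposite
type. If $B'$ is not the partner of $A$, its own partner $A'$ has a smaller $n$
than $A$. Then $\ell\cdot y=2+y_A-y_{A'}>2$. Only $e_A+e_B$ within a pair
remains.

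\smallskip
{\em Step 2: normal form.} Fix a neighborhood of the segment on which the nonzero
divisors stay away from zero. Two Lie transformations give $z=w+O(\nu|w|)$, with
Jacobian $1+O(\nu)$. With $I_j=|w_j|^2$ from now on,
\begin{equation}
\label{nf}
 H=H_0+\nu H_{out}+\nu^2\Big[H_2+\sum_{\rm pairs}
 \big(\Gamma(I_A,I_B)\,w_Aw_B+{\rm c.c.}\big)\Big]+\dots
\end{equation}
The omitted part has gradient $O(\nu^3|w|)$, and the damping becomes
$-gw+O(\nu^3|w|)$. The term $H_{out}$ contains the bonds between sites outside
$\C$. The term $H_2$ depends on the sites of $\C$ only through their $I_j$. Both
are invariant under a common rotation of the outside variables, so both conserve
$\sum_{j\notin\C}I_j$.

The coefficients at $w=0$ follow from the linear part of the transformation,
\[
 z_j=w_j-\frac{h_j}{2\delta_j}\bar w_j
 +\kappa\sum_{k\sim j}\frac{w_k}{y_k-y_j}+O(\nu^2),
\]
where the bonds of $H_{out}$ are left out of the sum. The second-order
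coefficients within $\C$ are one half of those in the first variation of
$\nu H_1$ under this substitution. This gives
\[
 \Gamma(0,0)=\frac{16(\sqrt{y_B}-\sqrt{y_A})}{y_B-y_A}=G,\qquad
 \frac{\partial H_2}{\partial I_j}(0)=-\frac{2y_j}{y_j-1}
 +\sum_{k\sim j}\frac{64}{y_j-y_k}+\xi_j\quad(j\in\C),
\]
with $\xi_A=0$. The terms $-2y_j/(y_j-1)$ sum to $-4$ over a pair. By the choice
of $\xi_B$, the two derivatives of $H_2$ therefore sum to zero.

Put $v=w/\nu$, and let primes denote derivatives with respect to $x=\nu^2t$. Take
$\varepsilon$ so small that the remainder in (F1) contributes at most $\nu$ to
$v'$. The estimates below then apply to the exact equations. Define
$v_{out}^2=\sum_{j\notin\C}|v_j|^2$ and, for each pair,
\[
 U=|v_A|^2+|v_B|^2,\qquad M=|v_A|^2-|v_B|^2,\qquad \zeta=2v_Av_B,\qquad
 U^2=M^2+|\zeta|^2 .
\]
Equation (\ref{nf}) gives
$v_A'=-v_A-i(\chi_Av_A+\bar\Gamma\bar v_B)+O(\nu+\nu|v|)$, and likewise for
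$v_B$. Here $\chi_A$ and $\chi_B$ are real, with
$\chi_A+\chi_B=U+O(\nu^2|v|^2)$. Writing $\mathcal R$ for any term
$O(\nu+\nu|v|^2)$,
\begin{gather}
 M'=-2M+\mathcal R,\qquad U'=-2U-2\,\im(\Gamma\zeta)+\mathcal R,\qquad
 (v_{out}^2)'=-2v_{out}^2+O(\nu+\nu|v|)\,v_{out},\nonumber\\
 \zeta'=-(2+iU)\zeta-2i\bar\Gamma U+O(\nu^2|v|^4)+\mathcal R .
\label{red}
\end{gather}

\smallskip
{\em Step 3: decay of the initial transient.} Let $L=e^{-2x}/\nu^2$. Suppose that
$L\ge1$, that the orbit is in the neighborhood of Step 2, that $|v|^2\le N^2L$,
and that $U\ge L/4$ for every pair. All of this holds at $x=0$. Then $\Gamma'$
and $U'/U$ are $O(1)$, and $\zeta'=-iU\zeta+O(L)$. The bounded quantity
$Q=\re(\Gamma\zeta)/U$ therefore satisfies $Q'=\im(\Gamma\zeta)+O(1)$, so that
\[
 (U+2Q)'=-2(U+2Q)+O(1+\nu L).
\]
Integrate this equation and those for $M$ and $v_{out}^2$. Since
$x\le\ln(1/\nu)$, the result is
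\[
 U=\tfrac12L+O(1+\tilde\nu L),\qquad
 M=\tfrac14(y_A-y_B)L+O(\tilde\nu L),\qquad v_{out}^2=O(\tilde\nu L),
\]
with $\tilde\nu=\nu\ln(1/\nu)$. In particular $I_j=e^{-2x}y_j/4+o(1)$. Choose a
large constant $L_1$, and then $\nu$ small. While $L\ge L_1$, these estimates
strictly improve the assumed bounds, which thus persist until $L=L_1$. At that
time $v_{out}=o(1)$, and each $(M,\zeta)$ lies in a compact subset of $\{M<0\}$
that does not depend on $\nu$.

\smallskip
{\em Step 4: onset of the oscillation.} While $v$ is bounded, the equations for
each pair are an $O(\nu)$ perturbation of the locally Lipschitz system
\begin{equation}
\label{lim}
 M'=-2M,\qquad \zeta'=-(2+iU)\zeta-2iGU,\qquad U=\sqrt{M^2+|\zeta|^2}.
\end{equation}
On the plane $M=0$, the substitution $\zeta=2z^2$ gives the equation of
Lemma~\ref{l1}(b) with $(g,\delta,h)=(1,0,G)$. Thus Eq.~(\ref{lim}) has a sink
with $M=0$ and $U=2\sqrt{G^2-1}$.

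Every orbit with $M\ne0$ tends to this sink. Indeed, the orbit is bounded, because
$|\zeta+2G|'\le-2|\zeta+2G|+4G$. Its limit set $\Lambda$ is a compact invariant
subset of $M=0$. If $\Lambda$ meets the basin of the sink, the claim holds.
Otherwise, Lemma~\ref{l1}(b) gives $E>0$ on $\Lambda\setminus\{0\}$. At a maximum
of $E$ on $\Lambda$ one has $E'=0$, so Eq.~(\ref{dE}) forces $\Lambda=\{0\}$.
Now Eq.~(\ref{lim}) is the reduction of the smooth system
$v_A'=-v_A-i(|v_A|^2v_A+G\bar v_B)$, $v_B'=-v_B-i(|v_B|^2v_B+G\bar v_A)$, whose
eigenvalues at the origin are $-1\pm G$. By the stable manifold theorem, an orbit
tending to the origin has $U=o(e^{-2x})$. This contradicts
$U\ge|M|=|M(0)|e^{-2x}$.

By compactness, the set reached in Step 3 enters any given neighborhood of the
sink in bounded time. By Gronwall's inequality, so do all the perturbed pairs
when $\nu$ is small. A quadratic Lyapunov function at each sink keeps them there
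and brings them within $O(\nu)$ of it. Meanwhile Eq.~(\ref{red}) keeps $v_{out}$
small and brings it down to $O(\nu)$. Hence $v$ stays bounded for all time, and
Eq.~(\ref{amp}) follows.

\smallskip
{\em Step 5: frequencies.} The second term in the last bracket of
Eq.~(\ref{phase}) has modulus between $\nu$ and $2\nu$. Outside $\C$ it dominates
$z_j=O(\nu^2)$, which proves the locking. In $\C$ one has $|z_j|>2.5\nu$, because
$63^{1/4}>2.8$. The first term then dominates, and
$\Theta_j-\omega\tau-\arg w_j$ is bounded. Finally, Eqs.~(\ref{nf}) and
(\ref{amp}) give $d(\arg w_j)/dt=1-y_j+O(\nu^2)$, which is Eq.~(\ref{freq}). \epf

The proof uses the initial state only through $|z_j(0)|^2=y_j/4+O(\nu)$. The same
conclusions therefore hold on an open set of initial conditions around the state
of rest.

\section{Concluding.}
A static flux profile and a uniform sinusoidal drive suffice to take a SQUID
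metasurface from rest to a chimera state whose heads are chosen in advance. In
place of the partial, numerically mapped control of Ref.~\cite{LHT}, there is the
explicit rule (\ref{law}), which reaches any set of sites. The resulting state is
exponentially stable, its phases are given by Eq.~(\ref{state}), and its
incoherence is proved. The profile (\ref{par}) gives permanently drifting heads,
with the frequencies (\ref{freq}), on any set whose runs along $n$ have even
length.

The results have definite limits. They cover $N=54$ and $\beta_L=0.86$, as used
in Ref.~\cite{LHT}, but they are asymptotic in the fluxes, losses and coupling.
The smallness thresholds may depend on $N$ and have not been evaluated. Several
heads require a non-monotonic profile, and Theorem~\ref{t3} requires the bias to
be set site by site. The mechanism is parametric resonance at
$\Omega\simeq2\Omega_0$, so nothing is proved here about the particular states
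simulated in Ref.~\cite{LHT} at $\Omega=1.01$, $\gamma=0.01$ and $\lambda=-0.02$.

\end{document}
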